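\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\K{{\mathcal K}}
\newcommand\N{{\mathcal N}}
\newcommand\Sc{{\mathcal S}}
\newcommand\one{{\mathbf 1}}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\Ga{\Gamma}
\newcommand\ga{\gamma}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{On the global dynamics and the shape of an aggregation in a birth-and-death model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider particles in $\R^d$ that are born at a constant rate and die at a rate which decreases with the local density. Finkelshtein, Kondratiev, Kutoviy and Zhizhina obtained the Vlasov limit of this system on a short time interval. For one potential on the line, they showed that an aggregation reaches a point $x$ within time $O(|x|\ln|x|)$. We prove the Vlasov limit for all times and every integrable potential. In every dimension, we determine the arrival time up to $o(|x|)$ and find the asymptotic shape of the aggregation. The speed of expansion is finite exactly when the potential has a finite first moment or, at the critical birth rate, a weak third moment.
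\end{abstract}

\section{Introduction}

A population aggregates when its members gather in regions of exceptionally high density. One simple cause is mutualism: an individual with many neighbours lives longer. Finkelshtein, Kondratiev, Kutoviy and Zhizhina \cite{FKKZ} modelled this by the dynamics of locally finite configurations $\ga\subset\R^d$ with the generator
\begin{equation}\label{gen}
(LF)(\ga)=m\sum_{x\in\ga}e^{-E(x,\ga)}[F(\ga\setminus x)-F(\ga)]+\la\int_{\R^d}[F(\ga\cup x)-F(\ga)]\,dx,
\end{equation}
where $E(x,\ga)=\sum_{y\in\ga\setminus x}\phi(x-y)$ and $\phi\ge0$. A Vlasov scaling led them to the kinetic equation
\begin{equation}\label{kin}
\partial_tu=\la-mu\,e^{-\phi*u}.
\end{equation}
Two questions arise. For how long does \eqref{kin} describe the particles, and how fast does an aggregation expand?

The answers in \cite{FKKZ} are partial. Theorem 4.7 there gives the Vlasov limit for bounded $\phi$, on a short time interval. Theorems 5.7 and 5.11 show that a sufficiently high initial bump grows and expands. For $d=1$ and $\phi=\one_{[-1/2,1/2]}$, the time $t(x)$ at which growth starts at $x$ is shown to be $O(|x|\ln|x|)$. We know of no later improvement of these results. Bezborodov and Di Persio \cite{BD} studied finite systems with the same death rate. For other models, local solutions of the correlation hierarchy have been continued by means of positivity \cite{BK,KK}, and we use this idea too.

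Expansion is much better understood for equations with bounded solutions. The description of the invaded region through planar speeds goes back to Weinberger \cite{W}; see also \cite{R} and, for non-local KPP equations, \cite{GLL}. Non-local fronts are constructed in \cite{BFRW,BC}. A first moment condition appears for ignition nonlinearities \cite{BC} and free boundaries \cite{DN}, and algebraic thresholds appear for degenerate monostable equations \cite{AC}. These results do not cover \eqref{kin}, whose fronts connect an equilibrium to $+\infty$.

For every even $\phi\ge0$ with $0<\beta:=\int\phi<\infty$, we carry out the following program:
\begin{enumerate}[(i)]
\item we construct a Markov process and the statistical dynamics for all times;
\item we prove the Vlasov limit for all times, with the optimal rate for Poisson data and bounded $\phi$, and show that it is not uniform in time;
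\item we characterize the solutions to \eqref{kin} that aggregate;
\item we construct unbounded planar fronts, decide exactly when they exist, and find their speed asymptotically as $\la\beta/m\to0$;
\item we prove a shape theorem, which gives $t(x)=\N(x)+o(|x|)$ for a seminorm $\N$ determined by the front speeds.
\end{enumerate}
In particular, the logarithm in the bound of \cite{FKKZ} can be removed for every $\phi$ and every $d$. When the speed is infinite, we do not determine the rate of the superlinear expansion.

The first part of the paper, Sections 2--4, deals with items (i) and (ii); its main result is Theorem~\ref{vlasov}. The second part, Section 5, deals with the kinetic equation and can be read separately. Its main results are Theorems~\ref{fronts} and~\ref{shape}.

\section{Notation and basic facts}

Let $\Ga$ and $\Ga_0$ be the spaces of locally finite and of finite subsets of $\R^d$. Let $d\eta$ be the Lebesgue--Poisson measure on $\Ga_0$, and put $f^\eta=\prod_{x\in\eta}f(x)$. Denote by $B_{\rm bs}$ the bounded measurable functions $G$ on $\Ga_0$ supported by configurations of bounded cardinality in a bounded set, and put $(KG)(\ga)=\sum_{\eta\Subset\ga}G(\eta)$.

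For $\eps\in(0,1]$, let $L_\eps$ be \eqref{gen} with $\eps\phi$ and $\la/\eps$ in place of $\phi$ and $\la$. A random configuration $\ga$ has the (renormalized) \emph{correlation function} $k$ if
\[
\E\sum_{\eta\Subset\ga}\eps^{|\eta|}G(\eta)=\int_{\Ga_0}G(\eta)k(\eta)\,d\eta,\qquad G\in B_{\rm bs}.
\]
Thus a Poisson configuration of intensity $u/\eps$ has $k(\eta)=u^\eta$. Let $\K_C$ be the space with norm $\|k\|_C=\operatorname{ess\,sup}C^{-|\eta|}|k(\eta)|$. Put $f_\eps=(e^{-\eps\phi}-1)/\eps$, $f_0=-\phi$ and, for $\eps\in[0,1]$,
\[
(A_\eps k)(\eta)=-m\sum_{x\in\eta}e^{-\eps E(x,\eta)}\int_{\Ga_0}k(\eta\cup\xi)f_\eps(x-\cdot)^\xi\,d\xi+\la\sum_{x\in\eta}k(\eta\setminus x).
\]
By \cite[Propositions 4.2 and 4.6]{FKKZ}, for $C'<C''$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{ovs}
\|A_\eps k\|_{C''}\le\frac{M_1\|k\|_{C'}}{C''-C'},\qquad
\|(A_\eps-A_0)k\|_{C''}\le\frac{\eps M_2\|k\|_{C'}}{(C''-C')^2}.
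\end{equation}
The constants do not depend on $\eps$, and the second bound requires $\phi\in L^\infty$.

A \emph{solution of the hierarchy} is a measurable function $k_t(\eta)$, bounded in some $\K_C$ on each compact time interval, such that
\begin{equation}\label{hier}
k_t=k_0+\int_0^tA_\eps k_s\,ds.
\end{equation}

\begin{lemma}\label{local}
For each $C>0$ there is $\tau>0$, independent of $\eps$, with the following properties. For $k\in\K_C$ and $0\le t\le\tau$, the series $S_\eps(t)k=\sum_nt^nA_\eps^nk/n!$ solves \eqref{hier}, and its $n$-th term has norm at most $2^{-n}\|k\|_C$ in $\K_{C+1}$. Every solution bounded in $\K_C$ satisfies $k_{s+t}=S_\eps(t)k_s$. In particular, solutions are unique.
\end{lemma}
\begin{proof}
Dividing $[C,C+1]$ into $n$ equal parts gives $\|A_\eps^nk\|_{C+1}\le(nM_1)^n\|k\|_C$. Take $\tau=(2eM_1)^{-1}$. The same bound controls the remainder after $n$ iterations of \eqref{hier}.
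\end{proof}

Initial data $u_0$ for \eqref{kin} are always bounded, Borel and non-negative. Picard iteration, as in \cite[Proposition 5.1]{FKKZ}, gives a unique global solution, and $e^{-mt}u_0\le u_t\le u_0+\la t$.

We write $B_R=B(0,R)$ for open balls. Every point of $\overline{B}_R$ lies on the boundary of a ball of radius $R/2$ contained in $B_R$. After translation to the origin, such balls increase to half-spaces as $R\to\infty$. Dini's theorem therefore gives, for even $0\le\psi\in L^1$,
\begin{equation}\label{half}
\liminf_{R\to\infty}\ \inf_{B_R}\psi*\one_{B_R}\ge\tfrac12\textstyle\int\psi .
\end{equation}

\section{The microscopic description: global dynamics}

We use a graphical construction, cf.\ \cite{Lig,GK}. Fix $\eps\in(0,1]$. Immigrants arrive according to a space-time Poisson process of intensity $\la/\eps$, independent of $\ga_0$. Let $\pi_t$ be the set of those that have arrived by time $t$. Each particle carries an independent Poisson clock of rate $m$, with marks uniform on $[0,1]$. A particle $x$ dies at a ring if the mark is less than $e^{-\eps E(x,\ga)}$, where $\ga$ is the current configuration.

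Using only the particles in a bounded set $\La$ defines a finite system $\ga_t^\La$. Induction over its events shows that adding particles preserves inclusion at all later times. Hence $\ga^\La_t$ increases with $\La$, and we put
\[
\ga_t=\bigcup_\La\ga_t^\La\subset\ga_0\cup\pi_t .
\]

\begin{theorem}\label{micro}
Let $\ga_0$ have a correlation function $k_0\in\K_{C_0}$. Then $\ga_t$ is a Markov process that solves the martingale problem for $L_\eps$ on $K(B_{\rm bs})$. Its correlation function is the unique solution of \eqref{hier} on $[0,\infty)$, and
\begin{equation}\label{apriori}
0\le k_t(\eta)\le\|k_0\|_{C_0}(C_0+\la t)^{|\eta|}.
\end{equation}
\end{theorem}
\begin{proof}
The correlation function of $\ga_0\cup\pi_t$ is $\sum_{\xi\subset\eta}k_0(\xi)(\la t)^{|\eta\setminus\xi|}$. The inclusion above shows that $k_t$ exists and obeys \eqref{apriori}.

The finite system restarted at time $s$ from $\ga_s\cap\La$ lies, at time $t$, between $\ga_t^\La$ and $\ga_t^{\La'}$, provided $\La'\supset\La$ is so large that $\ga_s\cap\La\subset\ga_s^{\La'}$. So $\ga_t$ is obtained from $\ga_s$ by the same construction with fresh randomness. This is the Markov property.

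Let $F=KG$ with $G\in B_{\rm bs}$. For large $\La$, $F(\ga_t^\La)-\int_0^tL_\eps F(\ga_s^\La)\,ds$ is a martingale. Both $F$ and $L_\eps F$ converge along $\ga_s^\La\uparrow\ga_s$. They are dominated by a polynomial in the number of points of $\ga_0\cup\pi_t$ in a fixed bounded set. Hence the martingale property passes to the limit.

Now take expectations and use, for $x\in\eta\subset\ga$,
\[
e^{-\eps E(x,\ga)}=e^{-\eps E(x,\eta)}\sum_{\xi\Subset\ga\setminus\eta}\eps^{|\xi|}f_\eps(x-\cdot)^\xi .
\]
This expansion is absolutely integrable by \eqref{apriori}, and it gives \eqref{hier}. Uniqueness follows from Lemma~\ref{local}.
\end{proof}

The particle system aggregates for all values of the parameters. For finite systems, compare \cite[Proposition 2.16]{BD}.

\begin{theorem}\label{noreg}
Almost surely, only finitely many deaths occur in each bounded set. Consequently, for bounded Borel $A$, $\eps|\ga_t\cap A|/t\to\la\operatorname{vol}(A)$ almost surely and in mean.
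\end{theorem}
\begin{proof}
By \eqref{half}, every large ball $\La$ satisfies $\delta:=\inf_\La(1-e^{-\eps\phi})*\one_\La>0$. Start the finite system in $\La$ from the empty set. Given the immigrants, no death ever occurs with probability $e^{-mI}$, where
\[
I=\int_0^\infty\sum_{x\in\pi_s\cap\La}e^{-\eps E(x,\pi_s\cap\La)}\,ds .
\]
The Mecke formula \cite{LP} gives $\E I\le\operatorname{vol}(\La)\int_0^\infty zs\,e^{-zs\delta}ds<\infty$, with $z=\la/\eps$. So this probability is positive.

At the first death, restart from the empty set, and continue in this way. The trials are independent and identically distributed, so one of them has no deaths. By monotonicity, none of its particles dies in $\ga_t$ either. Only finitely many particles appeared in $\La$ before that trial. The last assertion follows from the law of large numbers for $\pi_t$ and the inclusion $\ga_t\subset\ga_0\cup\pi_t$.
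\end{proof}

\section{The mesoscopic description: all times}

Below, $\eps\to0$ along an arbitrary sequence, and $k_{t,\eps}$ denotes the solution of \eqref{hier}.

\begin{theorem}\label{vlasov}
Let $k_{0,\eps}$, $\eps>0$, be correlation functions of random configurations. Suppose that they are bounded in $\K_{C_0}$ and converge a.e.\ to $k_{0,0}$.
\begin{enumerate}[(a)]
\item The limiting hierarchy has a unique solution $k_{t,0}$ on $[0,\infty)$, and $k_{t,\eps}\to k_{t,0}$ a.e.\ for every $t$. If $k_{0,0}(\eta)=u_0^\eta$, then $k_{t,0}(\eta)=u_t^\eta$, where $u$ solves \eqref{kin}.
\item If $\phi$ is bounded and $\|k_{0,\eps}-k_{0,0}\|_{C_0}\to0$, then for all $T>0$ and $C>C_0+\la T$,
\[
\sup_{t\le T}\|k_{t,\eps}-k_{t,0}\|_C\to0 .
\]
\item If $\phi$ is bounded and $\ga_0$ is Poisson of intensity $u_0/\eps$ with $u_0\le C_0$, then for every $T$ there is $C_T$ such that
\[
|k_{t,\eps}(\eta)-u_t^\eta|\le C_T\,\eps\,|\eta|^2(C_0+\la T)^{|\eta|},\qquad t\le T.
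\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $T$ and $C>C_1:=C_0+\la T$, and take $\tau$ from Lemma~\ref{local}. By \eqref{apriori}, all $k_{t,\eps}$ with $t\le T$ and $\eps>0$ lie in one ball of $\K_{C_1}$.

(a) Suppose that $k_{s,\eps}\to k_{s,0}$ a.e. Since $|f_\eps|\le\phi$ and $f_\eps\to f_0$, dominated convergence and induction give $A_\eps^nk_{s,\eps}\to A_0^nk_{s,0}$ a.e.\ for every $n$. Hence $k_{s+t,\eps}\to S_0(t)k_{s,0}$ a.e.\ for $t\le\tau$. The limit lies in the same ball, so we can repeat the step with the same $\tau$ until we reach $T$. Finally, substitution shows that $u_t^\eta$ solves \eqref{hier} with $\eps=0$.

(b) Suppose that $\|k_{s,\eps}-k_{s,0}\|_C\to0$. By \eqref{ovs}, the series converge term by term in $\K_{C+1}$. So $\Delta=k_{s+t,\eps}-k_{s+t,0}$ tends to zero in that space, uniformly in $t\le\tau$. Separating $|\eta|\le n$ from $|\eta|>n$ gives
\[
\|\Delta\|_C\le(1+1/C)^n\|\Delta\|_{C+1}+(C_1/C)^n\|\Delta\|_{C_1}.
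\]
Thus $\Delta\to0$ in $\K_C$ as well, and the step can be repeated.

(c) The pairs (position, birth time) form a Poisson process of intensity $\eps^{-1}dx\,\rho_x(ds)$, where $\rho_x=u_0(x)\delta_0+\la\,ds$. For a non-negative field $h$, put
\[
Y_t[h](x)=\int_{[0,t]}\exp\Bigl(-m\int_s^te^{-h_r(x)}dr\Bigr)\rho_x(ds)\in[0,C_1].
\]
Then $u_t=Y_t[\phi*u]$.

Add to the system a finite set $\omega$ of immortal particles with prescribed positions and birth times. Let $h_t^\omega(x)$ be $\eps E(x,\cdot)$ evaluated at the whole configuration at time $t$. It increases with $\omega$. A particle acts on the others as an immortal one until it dies. The multivariate Mecke formula therefore gives the correlation function of the ordinary particles:
\begin{equation}\label{palm}
k_t^\omega(\eta)=\int_{[0,t]^\eta}\E\exp\Bigl(-m\sum_{x\in\eta}\int_{s_x}^te^{-h_r^{\omega\cup\omega'}(x)}dr\Bigr)\prod_{x\in\eta}\rho_x(ds_x),
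\end{equation}
where $\omega'=\{(x,s_x):x\in\eta\}$. This holds first for the finite systems, and then by monotone convergence.

Let $D(t)$ be the supremum of $\E[h_t^{\omega\cup p}(x)-h_t^\omega(x)]$ over $x$, $\omega$ and one further particle $p$. It is bounded on $[0,T]$, and \eqref{palm} with $|\eta|=1$ gives
\[
D(t)\le\eps\sup\phi+m\beta C_1\int_0^tD(r)\,dr.
\]
Hence $D=O(\eps)$. Write $h=h^\emptyset$. Removing the points of $\omega'$ from the field in \eqref{palm} one at a time, we get
\begin{equation}\label{decouple}
k_{t,\eps}(\eta)=\E\,Y_t[h]^\eta+O\bigl(\eps|\eta|^2C_1^{|\eta|}\bigr).
\end{equation}

Put $\zeta=h-\phi*u$ and $X_t=Y_t[h]-u_t$. Taylor's formula for $Y_t$ gives, at each $x$,
\[
|X_t|\le c\int_0^t|\zeta_r|\,dr,\qquad|\E X_t|\le c\int_0^t\bigl(|\E\zeta_r|+\E\zeta_r^2\bigr)dr,
\]
with $c$ independent of $\eps$. The first two moments of $h_t(x)$ are determined by $k_{t,\eps}(\eta)$ with $|\eta|\le2$. The diagonal contribution to the second moment is $\eps\phi^2*k^{(1)}_{t,\eps}=O(\eps)$. So \eqref{decouple} yields
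\[
\E\zeta_t=\phi*\E X_t+O(\eps),\qquad\E\zeta_t^2=\E(\phi*X_t)^2+O(\eps).
\]
Gronwall's lemma gives first $\E\zeta_t^2,\ \E X_t^2=O(\eps)$ and then $\E\zeta_t,\ \E X_t=O(\eps)$, uniformly in $x$ and $t\le T$. It remains to expand the product in \eqref{decouple} to second order around $u_t^\eta$.
\end{proof}

\begin{remark}
The theorem is sharp in four respects.

(1) \emph{The limit is not uniform in time.} For $\la\le m/(\beta e)$, small solutions to \eqref{kin} stay bounded \cite[Theorem 5.3]{FKKZ}. By Theorem~\ref{noreg}, $k^{(1)}_{t,\eps}$ is unbounded for every $\eps>0$.

(2) \emph{Part (b) fails for every essentially unbounded $\phi$.} Take Poisson data and any $H>0$. On the non-null set $\{\eps\phi(x-y)\ge H\}$, the death term in the equation for $k^{(2)}_{t,\eps}$ is $O(e^{-H})$. If (b) held, then on this set
\[
k^{(2)}_{T,\eps}(x,y)-u_T(x)u_T(y)=m\int_0^Tu_s(x)u_s(y)\bigl(e^{-\phi*u_s(x)}+e^{-\phi*u_s(y)}\bigr)ds+O(e^{-H})+o(1).
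\]
The integral is bounded below by a positive constant, which contradicts (b) for large $H$.

(3) \emph{The rate in (c) is optimal.} For $u_0\equiv b>0$ and small $t$, the series of Lemma~\ref{local} and \eqref{ovs} give
\[
k^{(1)}_{t,\eps}-u_t=-tmb\bigl(e^{b\int f_\eps}-e^{-b\beta}\bigr)+O(\eps t^2),
\]
and $\int f_\eps+\beta\sim\frac\eps2\int\phi^2$.

(4) \emph{Arbitrary data in $\K_{C_0}$, as in the local result of \cite{FKKZ}, cannot be allowed.} For every transcendental entire $f$, the equation $\dot z=f(z)$ has a solution that tends to infinity in finite time \cite{La}. For $f(z)=\la-mze^{-\beta z}$, the function $\operatorname{Re}z_t^{|\eta|}$ solves the limiting hierarchy and leaves every $\K_C$ in finite time.
\end{remark}

\section{Solutions to the mesoscopic equation}

Replacing $u$ by $\beta u$ and $t$ by $\la\beta t$, we write \eqref{kin} as
\begin{equation}\label{eq}
\partial_tu=F(u):=1-au\,e^{-J*u},\qquad a=\frac{m}{\la\beta},\quad J=\frac\phi\beta .
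\end{equation}
Speeds in the original units are obtained by multiplying by $\la\beta$.

\subsection{Comparison and equilibria}

Sub- and supersolutions are non-negative Borel functions, locally Lipschitz in $t$, that satisfy the corresponding inequality for every $x$ and a.e.\ $t$.

\begin{lemma}\label{comp}
Let $v$ be a subsolution and $w$ a supersolution on $[0,T]$. Suppose that $z=(v-w)_+$ is bounded and that $awe^{-J*w}\le C$ on $\{z>0\}$. (Both conditions hold if $v$ is bounded.) Then
\[
z(t,\cdot)\le\sum_{n\ge0}\frac{(Ct)^n}{n!}J^{*n}*z(0,\cdot).
\]
\end{lemma}
\begin{proof}
Where $z>0$, we have $\partial_tz\le aw(e^{-J*w}-e^{-J*v})\le C\,J*z$. Integrate and iterate.
\end{proof}

The lemma contains the comparison principle. It also gives \emph{continuous dependence}: if uniformly bounded data converge a.e.\ and at a point $x$, then the solutions converge at $x$, locally uniformly in time.

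Spatially constant solutions satisfy $\dot b=1-abe^{-b}$. If $a<e$, comparison gives $u\ge(1-a/e)t$, so $\partial_tu\to1$ uniformly in space and there is no front. \emph{From now on, $a\ge e$.} The equilibria are the fixed points $\kappa_1\le1\le\kappa_2$ of $g(b)=e^b/a$, and they coincide exactly when $a=e$. Constant solutions that start below $\kappa_2$ tend to $\kappa_1$. Those that start above $\kappa_2$ tend to infinity.

\subsection{Aggregation properties: a criterion}

We say that $u$ \emph{aggregates} if $u(t,\cdot)\to\infty$ locally uniformly.

\begin{theorem}\label{aggr}
\begin{enumerate}[(a)]
\item Let $A$ be a non-empty Borel set with $J*\one_A\ge\Phi>0$ on $A$. Suppose that $u_0\ge b_0$ on $A$, where $\Phi b_0\ge1$ and $ab_0e^{-\Phi b_0}<1$. Then $u(t,\cdot)\ge b(t)$ on $A$, where $\dot b=1-abe^{-\Phi b}$, $b(0)=b_0$, and $b(t)/t\to1$.
\item A solution aggregates if and only if $\sup_{t,x}\int_{B(x,1)}u(t,y)\,dy=\infty$. This happens in case (a). It also happens if $u_0\ge\theta>\kappa_2$ on a ball of sufficiently large radius, depending only on $\theta$, $a$ and $J$.
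\end{enumerate}
\end{theorem}

\begin{proof}
(a) The function $b(t)\one_A$ is a subsolution, and $be^{-\Phi b}$ decreases to zero for $b\ge1/\Phi$.

By \eqref{half}, (a) applies with $\Phi=1/4$ to all balls of radius at least some $R_0$. Fix an admissible $b_0=M>\kappa_2$, and keep the notation $b(t)$ for this choice. Then, for $R\ge R_0$,
\begin{equation}\label{seed}
u(s,\cdot)\ge M\text{ on }B(x,R)\quad\Longrightarrow\quad u(s+t,\cdot)\ge b(t)\text{ on }B(x,R),\ t\ge0.
\end{equation}

(b) Necessity is clear. Suppose that $I_n=\int_{B(x_n,1)}u(t_n,y)\,dy\to\infty$. Say that sets $E_n$ are \emph{reached} if $\inf_{x_n+E_n}u(s_n,\cdot)\to\infty$ for some times $s_n$.

It suffices for this that $\inf_{x_n+E_n}J*u(s_n,\cdot)\to\infty$. Indeed, let $J*u(s,x)\ge H>1$ and $\ell=(\ln H)/(2a)$. Since $u(s+r,\cdot)\ge e^{-ar}u(s,\cdot)$, we have $J*u(\cdot,x)\ge\sqrt H$ on $[s,s+\ell]$. Hence $u(s+\ell,x)\ge\ell\exp(-a\ell e^{-\sqrt H})$, which tends to infinity with $H$.

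Choose $\delta>0$ and a bounded set $S$ of positive measure with $J\ge\delta\one_S$. The functions
\[
g_n=I_n^{-1}\,\one_S*\bigl(\one_{B_1}u(t_n,x_n+\cdot)\bigr)
\]
take values in $[0,1]$, have integral $\operatorname{vol}S$, and vanish outside a fixed ball $B$. So the sets $E_n=\{g_n\ge\operatorname{vol}S/(2\operatorname{vol}B)\}$ have measure at least $\frac12\operatorname{vol}S$, and they are reached.

Along a subsequence, $\one_{E_n}$ converges weak-$*$ to some $f\ne0$, and $J*\one_{E_n}\to J*f$ locally uniformly. Hence every compact subset of the non-empty open set $O=\{J*f>0\}$ is reached. This property passes from $O$ to $O+\supp J$, because $J*\one_O>0$ there. By Steinhaus' theorem and evenness, $\supp J+\supp J$ is a neighbourhood of zero. Therefore every ball is reached.

By \eqref{seed}, $u\to\infty$ uniformly on some ball. We may then repeat the argument with constant $x_n$, and \eqref{seed} shows that $u$ aggregates.

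Finally, the constant solution starting at $\theta>\kappa_2$ eventually exceeds $M$. If $u_0\ge\theta$ on a large enough ball, Lemma~\ref{comp} shows that at that time $u\ge M$ on a ball of radius $R_0$.
\end{proof}

\subsection{Expansion of aggregation: planar fronts}

Let $Z$ be a real random variable with an even density $j$, and put $\mu=\E Z_+\in(0,\infty]$. In this subsection we consider \eqref{eq} on the line, with kernel $j$. A \emph{front} with speed $c>0$ is a non-increasing $U\in C^1(\R)$ such that
\[
-cU'=F(U),\qquad U(-\infty)=\infty,\qquad U(+\infty)=\kappa_1 .
\]
Let $w$ be the solution with initial datum $M\one_{(-\infty,0)}$, and put
\[
\sigma(a)=\max_{h\ge1}\frac{1-2ahe^{-h}}{h}>0.
\]

\begin{theorem}\label{fronts}
There is $c_*\in[\sigma(a)\mu,\infty]$ with the following properties.
\begin{enumerate}[(a)]
\item $w(t,ct)\to\infty$ for every $c<c_*$.
\item A front exists if and only if $c_*<\infty$. In that case $c_*$ is the least speed of a front, and for $a>e$ it is the only one.
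\item If $a>e$, then $c_*\le\mu/(\ln a-1)$. Thus $c_*<\infty$ if and only if $\mu<\infty$.
\item If $a=e$, then $c_*<\infty$ if and only if $\sup_{r>0}r^3\,\mathbb P(|Z|>r)<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{asym}
Taking $h=\ln a+2\ln\ln a$ and using (c), we get $c_*\sim\mu/\ln a$ as $a\to\infty$, uniformly over all $j$ with $\mu<\infty$.
\end{remark}

\begin{proof}
\emph{Step 1: an integral operator.} For non-increasing $V:\R\to[0,\infty]$, put $q=ae^{-j*V}$ and
\[
(\Psi_cV)(\xi)=\int_0^\infty\exp\Bigl(-\int_0^sq(\xi+cr)\,dr\Bigr)ds .
\]
This is non-increasing in $\xi$ and in $c$, and non-decreasing in $V$. The operator commutes with increasing limits and maps a constant $b$ to $g(b)$. Either $q\equiv0$ and $\Psi_cV\equiv\infty$, or $W=\Psi_cV$ is finite and
\begin{equation}\label{lin}
-cW'=1-qW\in[0,1],\qquad W(\pm\infty)=g(V(\pm\infty)).
\end{equation}
Integration shows that a non-negative Lipschitz supersolution of this linear equation lies above $W$. If $V$ is bounded, a bounded Lipschitz subsolution lies below $W$. We also note that $j*V\ge V/2$.

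Let $\Sc_c$ consist of the bounded non-increasing $V\ge0$ with
\[
V\le\Psi_cV,\qquad V(+\infty)<\kappa_1,\qquad V(-\infty)>\kappa_2 .
\]
These sets decrease as $c$ grows. Define $c_*=\sup\{c:\Sc_c\ne\emptyset\}$. If $V\in\Sc_c$ and $n\ge1$, then $\Psi_c^nV\in\Sc_c$, and $(\Psi_c^nV)(\xi-ct)$ is a subsolution of \eqref{eq}. Moreover, $(\Psi_c^nV)(-\infty)\to\infty$ as $n\to\infty$.

\emph{Step 2: lower bounds.} Let $h\ge1$, $\theta=1-2ahe^{-h}>0$ and $c<\theta\mu/h$. Put $V=\min\{H,\theta\xi_-/c\}$, where $H>\kappa_2$ is so large that $j*V(0)\ge h$. For $\xi<0$ we have $j*V\ge\max\{h,V/2\}$, so $F(V)\ge\theta\ge-cV'$. For $\xi>0$, $F(V)=1$ and $V'=0$. Hence $V\in\Sc_c$, and $c_*\ge\sigma(a)\mu$.

For (a), let $c<c'<c_*$ with $c'>0$. Take a subsolution $V(\xi-c't)$ from Step~1, with $V(-\infty)$ as large as we please. The function $w(t,\cdot)$ is non-increasing. By Lemma~\ref{comp}, $w(t,-\infty)\to\infty$ and $\liminf_{t\to\infty}\inf_\xi w(t,\xi)\ge\kappa_1$. So $w$ lies above a translate of $V$ at some time, and comparison gives $\liminf w(t,ct)\ge V(-\infty)$.

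\emph{Step 3: upper bounds.} Let $\bar V$ be Lipschitz and non-increasing, with
\[
-c\bar V'\ge F(\bar V),\qquad\bar V(-\infty)=\infty,\qquad\bar V(+\infty)\in[\kappa_1,\kappa_2].
\]
Then $c_*\le c$. Indeed, any subsolution $V(\xi-c't)$ from Step~1 starts below a translate of $\bar V$, so $V(\xi-c't)\le\bar V(\xi-L-ct)$ for some $L$. If $c'>c$, taking $\xi=(c+c')t/2$ and $t\to\infty$ gives a contradiction.

In particular, no front is slower than $c_*$. For (c), take $c=\mu/(\ln a-1)$ and $\bar V=1+\xi_-/c$. For $\xi<0$ we have $-c\bar V'=1\ge F(\bar V)$. For $\xi>0$ we have $j*\bar V\le\ln a$, so $F(\bar V)\le0$.

\emph{Step 4: an approximate front.} Suppose that $c_*<\infty$, so that $\mu<\infty$. Let $0<c_-<c_*<c_+$ and $V_0\in\Sc_{c_-}$. Fix $L$ with $V_0(L)<\kappa_1$. Adapting Weinberger's recursion \cite{W}, put
\[
V_{n+1}=\max\{V_0,\Psi_{c_+}V_n\}.
\]
Each $V_n$ is bounded, with $V_n(+\infty)<\kappa_1$ and $V_n(-\infty)>\kappa_2$. The sequence increases to a function $V=\max\{V_0,\Psi_{c_+}V\}$, and $\Psi_{c_+}V_n\ge g^{n+1}(0)\uparrow\kappa_1$.

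The function $W=\Psi_{c_+}V$ is finite. Otherwise, for large $n$, we would have $\Psi_{c_+}V_n\ge\sup V_0$ on $(-\infty,L]$ and $\Psi_{c_+}V_n\ge V_0(L)$ everywhere. Then $V_{n+1}=\Psi_{c_+}V_n\le\Psi_{c_+}V_{n+1}$, so $V_{n+1}\in\Sc_{c_+}$, which is impossible. Now \eqref{lin} gives $V(-\infty)=\infty$ and $V(+\infty)\in\{\kappa_1,\kappa_2\}$.

Suppose that $V(+\infty)=\kappa_2>1$, so that $V\ge W\ge\kappa_2$. Fix $\vartheta\in(1/\kappa_2,1)$ and put $\psi(\xi)=\min\{1,(\xi-L)_+/\ell\}$. If $|z|\le\alpha\ell$ with $\alpha\le1/2$, then
\[
\tfrac12[\psi(\xi+z)+\psi(\xi-z)]\ge(1-\alpha)\psi(\xi).
\]
This follows from convexity where $\psi\le1/2$, and from the Lipschitz bound elsewhere. Hence $j*\psi\ge\vartheta\psi$ for large $\ell$. For small $\delta>0$, we then have $V-\delta\psi\ge V_0$ and
\[
(W-\delta\psi)e^{\delta j*\psi}\ge W(1-\delta\psi/\kappa_2)(1+\delta\vartheta\psi)\ge W .
\]
Since $\psi'\ge0$, $W-\delta\psi$ is a supersolution of the linear equation \eqref{lin} associated with $V-\delta\psi$. Thus $\Psi_{c_+}(V-\delta\psi)\le W-\delta\psi\le V-\delta\psi$. By induction, $V_n\le V-\delta\psi$ for all $n$, which is absurd.

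So $V(+\infty)=\kappa_1$. Since $V_0\le\Psi_{c_-}V_0\le\Psi_{c_-}V$, we also have
\begin{equation}\label{sand}
\Psi_{c_+}V\le V\le\Psi_{c_-}V .
\end{equation}

\emph{Step 5: the front.} Put $\theta=1$ if $a>e$, and $\theta=2$ if $a=e$. Translate $V$ so that $(\Psi_{c_-}V)(0)=\theta$. Then $V\le\theta+\xi_-/c_-$ by \eqref{lin}. Let $c_\pm\to c_*$. By Helly's theorem, a subsequence of the functions $V$ converges pointwise to some $U$. Since $\mu<\infty$, dominated convergence in \eqref{sand} gives $U=\Psi_{c_*}U$ and $U(0)=\theta$.

Thus $U\in C^1$ solves the front equation, and $U(+\infty)=\kappa_1$. Either $U(-\infty)=\infty$, or $a>e$ and $U(-\infty)=\kappa_2$. In the second case, $qU\le1$ gives $j*U\ge\ln(aU)\ge U$, and the last inequality is strict near zero. But Fubini's theorem gives
\[
\int_\R(j*U-U)\,d\xi=(\kappa_2-\kappa_1)\,\E Z=0,
\]
a contradiction. Hence $U$ is a front with speed $c_*$.

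Since $qU\le aUe^{-U/2}$, we have $-c_*U'\to1$ at $-\infty$. Also $U'<0$ wherever $U>\kappa_1$. Indeed, $q(\xi)U(\xi)=1$ forces the non-decreasing function $q$ to be constant on $[\xi,\infty)$, and then $U(\xi)=\kappa_1$.

\emph{Step 6: uniqueness of the speed.} Let $a>e$ and $c>c_*$. We claim that, for all small $\delta>0$,
\begin{equation}\label{pert}
U(\xi-ct)+\delta\quad\text{is a supersolution}
\end{equation}
(compare \cite{FM}). We have $F(U+\delta)-F(U)=qU[1-(1+\delta/U)e^{-\delta}]$. Fix $\theta_0\in(\kappa_1,1)$. Where $U\le\theta_0$, this difference is non-positive for small $\delta$. Where $U\ge\theta_0$, it is at most $\delta$, while $|U'|$ is bounded away from zero. So it is at most $(c-c_*)|U'|$ everywhere, which proves \eqref{pert}.

Suppose that $U_1$ is a front with speed $c_1>c$. Its slope is at most $1/c_1<1/c_*$ in absolute value, so $U_1\le U(\cdot-L)+\delta$ for large $L$. Lemma~\ref{comp} applies: here $z\le t$, and $\bar Ve^{-j*\bar V}\le2/e$ for every non-increasing $\bar V\ge0$. It gives a contradiction as in Step~3. This completes (b).

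\emph{Step 7: the critical case.} Let $a=e$, and suppose that $\mathbb P(|Z|>r)\le Ar^{-3}$. Put $f(s)=2-s$ for $s\le1$ and $f(s)=1/s$ for $s\ge1$. We check that $\bar V(\xi)=1+f(\xi/c)$ satisfies the conditions of Step~3 for large $c$.

Only $s=\xi/c>1$ needs attention, and there $-c\bar V'=s^{-2}$. Since $f$ is convex, $D=\E f(s-Z/c)-f(s)\ge0$, and
\[
F(\bar V)=1-(1+f)e^{-f-D}\le\tfrac12s^{-2}+D .
\]
Use $f''\le16s^{-3}$ when $|Z|\le cs/2$, and $|f'|\le1$ otherwise. This gives
\[
D\le\frac{8\,\E Z^2}{c^2s^3}+\frac1{2c}\E\bigl[|Z|;\,|Z|>cs/2\bigr]\le\frac{8\,\E Z^2}{c^2s^3}+\frac{3A}{c^3s^2},
\]
which is at most $\frac12s^{-2}$ for large $c$.

Conversely, let $c=c_*<\infty$, and write the front as $U=1+v$. Then
\[
-\ln(1+cv')=j*v-\ln(1+v).
\]
As $v$, $j*v$ and $v'$ vanish at $+\infty$, for large $\xi$ we have $-2cv'\ge j*v-v+v^2/3$. Put
\[
I_z(r)=\int_0^z[v(r-y)-v(r+y)]\,dy\ge0 .
\]
The integral of $j*v-v$ over $(r,R)$ equals $\int_0^\infty j(z)[I_z(r)-I_z(R)]\,dz$. The bracket is at least $-zv(r)$, and $I_z(R)\to0$ as $R\to\infty$. Since $\mu<\infty$, Fatou's lemma gives, for large $r$,
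\begin{equation}\label{ricc}
2cv(r)\ge\tfrac13H(r)+\int_0^\infty j(z)I_z(r)\,dz,\qquad H(r):=\int_r^\infty v^2 .
\end{equation}
In particular, $-H'=v^2\ge H^2/(6c)^2$, so $H(r)=O(1/r)$. Since $rv(2r)^2\le H(r)$, also $v(r)=O(1/r)$. For $z\ge3r$ and large $r$,
\[
I_z(r)\ge r[v(-r)-v(0)]\ge r^2/(2c).
\]
Now \eqref{ricc} yields $\mathbb P(Z>3r)=O(r^{-3})$.
\end{proof}

\subsection{Expansion of aggregation: asymptotic shape}

For a unit vector $\nu\in\R^d$, functions of $x\cdot\nu$ solve the one-dimensional equation whose kernel is the marginal of $J$ in the direction $\nu$. Let $c(\nu)$, $\mu(\nu)$, $w_\nu$ and $U_\nu$ be the corresponding objects from Theorem~\ref{fronts}. We have
\[
c(\nu)\ge\sigma(a)\int\min\{1,(z\cdot\nu)_+\}J(z)\,dz\ge c_0>0,
\]
because the integral is positive and continuous in $\nu$. So, with $1/\infty=0$,
\[
\N(x)=\sup_{|\nu|=1}\frac{x\cdot\nu}{c(\nu)}
\]
is a seminorm, and $\N(x)\le|x|/c_0$. As in \cite{FKKZ}, the arrival time is
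\[
t(x)=\inf\{s\ge0:\ \partial_tu(t,x)\ge\tfrac12\text{ for all }t\ge s\}.
\]

\begin{theorem}\label{shape}
Let $u$ aggregate. Suppose that $u_0\le\theta$ outside a bounded set, where $\theta<\kappa_2$ if $a>e$, and $\theta=1$ if $a=e$. Then
\begin{gather}
\lim_{t\to\infty}\frac{u(t,tx)}t=(1-\N(x))_+\quad\text{locally uniformly in }\R^d,\label{s1}\\
\lim_{t\to\infty}u(t,tx)=\kappa_1\quad\text{locally uniformly in }\{\N>1\},\label{s2}\\
t(x)=\N(x)+o(|x|),\qquad|x|\to\infty.\label{s3}
\end{gather}
The lower bound in \eqref{s1} and the upper bound in \eqref{s3} hold for every aggregating solution, without the condition at infinity.
\end{theorem}

\begin{proof}
\emph{Step 1: upper bounds for $u$.} Let $c(\nu)<c<\infty$ and let $\delta>0$ be small. Suppose first that $a>e$. Comparing with the constant solution that starts at $\theta$, Lemma~\ref{comp} gives a time $T$ at which $u\le\kappa_1+\delta$ outside a bounded set. By \eqref{pert}, for some $L$,
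\[
u(t,x)\le U_\nu(x\cdot\nu-ct-L)+\delta,\qquad t\ge T.
\]
If $a=e$, the same bound follows by direct comparison with the front.

Recall that $U_\nu(\xi)\le U_\nu(0)+\xi_-/c(\nu)$ and $u\le\sup u_0+t$. On a compact set, finitely many directions approximate $\N$ to any given accuracy. Letting $c\downarrow c(\nu)$ and $\delta\downarrow0$, we get the upper bounds in \eqref{s1} and \eqref{s2}. The lower bound in \eqref{s2} follows by comparison with the solution that starts at zero.

\emph{Step 2: one time for all directions.} Fix $\alpha\in(0,1/2)$, and put
\[
s(x)=\max\{\N(x)/(1-\alpha),\ \alpha|x|\},\qquad D=\{s\le1\}+\overline B_\rho .
\]
Choose $\rho>0$ so small that $\N<1$ on the compact convex set $D$. Its support function $h$ is continuous and satisfies $0<h(\nu)<c(\nu)$.

Put $G(\nu,t)=w_\nu(t,th(\nu))$. This is the value at $(t,0)$ of the solution with datum $M\one_{\{y\cdot\nu<-th(\nu)\}}$. Hence $G$ is continuous for $t>0$. By comparison,
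\[
G(\nu,t_1)\ge M\quad\Longrightarrow\quad G(\nu,t_1+t_2)\ge G(\nu,t_2).
\]
By Theorem~\ref{fronts}(a), for each $\nu$ there is $T_\nu>0$ with $G(\nu,\cdot)>M$ on $[T_\nu,2T_\nu]$. This remains true for nearby directions, and the implication extends it to all $t\ge T_\nu$. By compactness of the sphere, there is $T$ such that $G(\nu,T)>M$ for every $\nu$.

\emph{Step 3: growth of large copies of $D$.} Let $v^r$ be the solution with datum $M\one_{rD}$. We claim that, for all $r$ at least some $r_0$,
\begin{equation}\label{grow}
v^r(T,\cdot)\ge M\quad\text{on }(r+T)D .
\end{equation}
Otherwise there are $r_n\to\infty$ and $p_n\in D$ with $v^{r_n}(T,x_n)<M$, where $x_n=(r_n+T)p_n$. The point $p_n$ lies in a closed ball of radius $\rho$ contained in $D$. So $D-p_n\supset B(-\rho\nu_n/2,\rho/2)$ for some unit vector $\nu_n$, and
\[
r_nD-x_n\supset B(-r_n\rho\nu_n/2,\ r_n\rho/2)-Tp_n .
\]
Pass to a subsequence with $\nu_n\to\nu$ and $p_n\to p\in D$. Since $p\cdot\nu\le h(\nu)$, each point of $\{y\cdot\nu<-Th(\nu)\}$ belongs to $r_nD-x_n$ for all large $n$. Lemma~\ref{comp} gives $\liminf v^{r_n}(T,x_n)\ge G(\nu,T)>M$, a contradiction.

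\emph{Step 4: lower bounds for $u$.} Since $u$ aggregates, $u\ge M$ on $r_0D$ at all times after some $t_0$. Iterating \eqref{grow} from these times gives $u(t,\cdot)\ge M$ on $(t-t_0-T)D$ for $t\ge t_0+T$. We have $B(x,R_0)\subset(s(x)+R_0/\rho)D$. So, by \eqref{seed}, there is $C$ independent of $x$ such that
\begin{equation}\label{low}
u(t,\cdot)\ge b(t-s(x)-C)\quad\text{on }B(x,R_0),\qquad t\ge s(x)+C .
\end{equation}
Since $b(t)/t\to1$, letting $\alpha\to0$ completes the proof of \eqref{s1}.

\emph{Step 5: the arrival time.} By \eqref{low}, for $t\ge s(x)+C$,
\[
\partial_tu(t,x)\ge1-a(\sup u_0+t)\,e^{-b(t-s(x)-C)/4}.
\]
For large $|x|$, this is at least $1/2$ whenever $t\ge(1+\alpha)s(x)$. As $\alpha$ is arbitrary, $t(x)\le\N(x)+o(|x|)$.

Suppose that $t(x_n)\le\N(x_n)-2\delta|x_n|$ for some $\delta>0$ and $|x_n|\to\infty$. Put $t_n=\N(x_n)-\delta|x_n|$. Then $u(t_n,x_n)\ge\delta|x_n|/2\to\infty$. On the other hand, $\delta|x_n|\le t_n\le|x_n|/c_0$, so $|x_n/t_n|\le1/\delta$ and $\N(x_n/t_n)\ge1+\delta c_0$. This contradicts \eqref{s2}.
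\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{shape}, the asymptotic shape $\{\N\le1\}$ is bounded, equivalently $t(x)\asymp|x|$ at infinity, if and only if
\[
\int|z|\phi(z)\,dz<\infty\quad\Bigl(\la<\frac m{\beta e}\Bigr),\qquad
\sup_{r>0}r^3\!\int_{|z|>r}\phi(z)\,dz<\infty\quad\Bigl(\la=\frac m{\beta e}\Bigr).
\]
For fixed $J$ with a finite first moment, the shape dilated by $\ln a$ converges, as $a\to\infty$, to the convex body with support function $\mu(\nu)=\int(z\cdot\nu)_+J(z)\,dz$.
\end{corollary}
\begin{proof}
By Theorem~\ref{fronts}(c),(d), the directions with $c(\nu)<\infty$ are the unit vectors of a linear subspace. This subspace is $\R^d$ exactly under the stated condition. The seminorm $\N$ vanishes precisely on its orthogonal complement. The last assertion follows from Remark~\ref{asym}.
\end{proof}

\begin{remark}
In the example $d=1$, $\phi=\one_{[-1/2,1/2]}$ of \cite{FKKZ}, we have $\beta=1$ and $\mu=1/8$. For $\la\le m/e$ and $u$ as in Theorem~\ref{shape}, the original time units give $t(x)\sim|x|/c$ with $0<c<\infty$. Moreover, $c\sim\la/(8\ln(m/\la))$ as $\la/m\to0$.
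\end{remark}

\end{document}
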